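\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\IC{\mathbb C}
\def\IF{\mathbb F}
\def\eps{\varepsilon}
\def\ii{\mathrm i}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\so{\mathfrak{so}(N)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}

\title[Extremal metrics]{Extremal metrics for Laplace eigenvalues in an open and dense set of conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every closed manifold of dimension $n\geq 3$, the conformal classes containing a smooth metric extremal for some Laplace eigenvalue include a set which is open and dense in a H\"older topology.
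The extremal metrics can be found near any prescribed metric, and they carry harmonic maps of constant density to $S^{8n+7}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n\geq3$.
Metrics are always smooth and positive definite, and
\[
0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots
\]
are the eigenvalues of $\Delta=-\dv\nabla$.
We call a metric \emph{extremal} if it is a critical point of some $\lambda_k$, $k\geq1$, among conformal metrics of the same volume.
By \cite{EI}, this happens exactly when it admits a non-constant \emph{eigenmap}, that is, a map $u\colon M\to S^\ell$ with $\Delta u=\lambda u$ for a constant $\lambda$.

Let $\mathcal C$ be the set of conformal classes on $M$ and $\mathcal E\subset\mathcal C$ the set of those containing an extremal metric.
We identify a class with its representative having a fixed volume form. This defines the $C^\alpha$- and $C^\infty$-topologies on $\mathcal C$.
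Our subject is the size of $\mathcal E$.

Matthiesen \cite{M} proved that $\mathcal E$ contains a $C^\infty$-neighbourhood of $[g]$ if $(M,g)$ has a non-constant eigenmap to $S^1$ or is a product with a round sphere, and he asked whether $\mathcal E$ is non-empty for every $M$.
The earlier version \cite{M0} also considers perturbations of minimal immersions by first eigenfunctions.
Petrides \cite{P} and Vinokurov \cite{V} have since obtained maximizers of $\lambda_1$ in every conformal class; see \cite{KS} for a related problem.
These maximizers have the form $|du|_g^2g$ for an $n$-harmonic map $u$ with H\"older continuous differential.
They are generalized metrics, since $du$ may vanish, so these results do not show that the class lies in $\mathcal E$.
In dimension two, every conformal class on an orientable surface contains an extremal metric, by Bryant's minimal immersions into $S^4$ \cite{B}.

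We show that no assumption on $(M,g)$ is needed to find open sets of classes in $\mathcal E$ arbitrarily close to $[g]$.

\begin{theorem}\label{main}
For each $n\geq3$ there is $\alpha\in(0,1)$ with the following property.
Let $(M,g)$ be a closed connected Riemannian $n$-manifold, let $\delta>0$, and let $\lambda$ be sufficiently large.
Then there is a non-empty $C^\alpha$-open set $U\subset\mathcal C$ such that every $c\in U$ has a smooth representative $h$ with $\|h-g\|_{C^\alpha}<\delta$ and an eigenmap
\[
u\colon(M,h)\to S^{8n+7},\qquad \Delta_hu=\lambda u.
\]
\end{theorem}

\begin{cor}\label{generic}
The set $\mathcal E$ contains a $C^\alpha$-open and $C^\alpha$-dense subset of $\mathcal C$.
For every $m$, so does the set of classes containing at least $m$ extremal metrics, no two of which are isometric up to scaling.
\end{cor}

An extremal metric has a multiple eigenvalue, so a generic metric is not extremal \cite{U}. Nevertheless we have

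\begin{cor}\label{dense}
Extremal metrics are $C^\alpha$-dense in the space of all metrics on $M$.
\end{cor}

Call an eigenmap \emph{non-degenerate} if the kernel of the second variation of the $n$-energy consists only of infinitesimal rotations of the target.
The perturbation lemma behind Theorem~\ref{main} also recovers the theorem of \cite{M}, with neighbourhoods in a weaker topology.

\begin{prop}\label{stable}
Let $u\colon(M,g)\to S^\ell$ be a non-constant, non-degenerate eigenmap and let $0<\gamma<1$.
Then each class in a $C^\gamma$-neighbourhood of $[g]$ has a representative with a non-constant eigenmap to $S^\ell$.
Non-constant eigenmaps to $S^1$ and projections $M'\times S^\ell\to S^\ell$ with $\dim M'\geq1$ are non-degenerate.
\end{prop}

\begin{rem}
We do not prove that $\mathcal E=\mathcal C$, nor that $\mathcal E$ is $C^\infty$-dense.
The exponent $\alpha$ given by the proof is small, and the metrics are extremal for eigenvalues of large index, which we do not prescribe.
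\end{rem}

The proof works at high frequency, where $M$ looks flat.
We first patch together rotated copies of an explicit eigenmap $\IR^3\to S^7$ to obtain an almost harmonic map of almost constant density.
The obstruction to such a patching is the conservation law $\dv(u\wedge\nabla u)=0$, see \cite{H}. Our building block is chosen so that its current $u\wedge\nabla u$ has mean zero.
Next we make the density constant by small, rapid oscillations of the metric. This is convex integration in the sense of Nash and Gromov \cite{N,G}.
A finite dimensional reduction then gives an exact eigenmap.
Finally, further oscillations make the second variation non-degenerate, which yields the open set.
The algebraic solution of an underdetermined linear system in Lemma~\ref{local} is in the spirit of \cite[Section 2.3.8]{G}.
For other flexibility questions about eigenfunctions under changes of the metric, see \cite{ADLT}.

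Section~\ref{tools} collects the background material, and the construction is carried out in Section~\ref{proofs}.

\section{Preliminaries}\label{tools}

\subsection{Extremal metrics and eigenmaps}

Along an analytic family of metrics, $\lambda_k$ has one-sided derivatives.
Following \cite{EI}, $h$ is \emph{extremal for $\lambda_k$} if the product of these two derivatives at $h$ is non-positive for every volume preserving analytic family in $[h]$ through $h$.

\begin{theorem}[{\cite[Theorem 4.1]{EI}}]\label{extremal}
Suppose that $(M,h)$ has a non-constant eigenmap with eigenvalue $\lambda$, and let $k$ be the least index with $\lambda_k(h)=\lambda$. Then $h$ is extremal for $\lambda_k$.
\end{theorem}

Critical points of the conformally invariant energy
\[
E_h(u)=\frac1n\int_M|du|_h^n\,dV_h
\]
are called $n$-harmonic.
We use the following facts from \cite{M}; see also \cite{KM}.
An $n$-harmonic map $u\in C^{1,\gamma}(M,S^\ell)$ with $du\neq0$ everywhere is smooth, and it is an eigenmap with eigenvalue $1$ for the metric $|du|_h^2h$.
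If $h$ is real analytic, then so is $u$, by analytic regularity for elliptic systems \cite[Chapter 6]{Mo}.

\subsection{Variations of the $n$-energy}

Fix a background metric $g$. Norms, integrals and differential operators refer to $g$ unless stated otherwise.
We encode a metric $h$ by the positive symmetric form $A$ on $T^*M$ with $\langle\cdot,\cdot\rangle_h\,dV_h=A\,dV_g$.
Then $dV_h=(\det A)^{1/(n-2)}dV_g$, so $A$ determines $h$. We write $h=h_A$, and $g=h_I$.

For $u\colon M\to S^{N-1}\subset\IR^N$, let $T$ be the pull-back of the round metric. Then
\begin{equation}\label{Phi}
\log|du|_{h_A}^2=\Phi(A,T):=\log\langle A,T\rangle-\tfrac1{n-2}\log\det A.
\end{equation}
Maps near $u$ are written as $u^w=(u+w)/|u+w|$, where $w$ is a section of $u^\perp$.
If $\Phi(A,T)=0$, the first derivative of $w\mapsto E_{h_A}(u^w)$ at $0$ is $\int A(du,dw)$, and the second is
\begin{equation}\label{Q}
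Q_A(w,\zeta)=\int A(dw,d\zeta)-A(du,du)\,w\cdot\zeta+(n-2)\frac{A(du,dw)A(du,d\zeta)}{A(du,du)}.
\end{equation}
We use this formula to define $Q_A$ for every $A$.

Let $C^{-1,\gamma}$ be the space of functionals $\zeta\mapsto\int(R\cdot d\zeta+r\cdot\zeta)$, normed by the infimum of $\|R\|_{C^\gamma}+\|r\|_{C^\gamma}$.
Schauder theory for systems in divergence form \cite[Chapter 5]{GM} gives, for $w\in H^1$,
\begin{equation}\label{schauder}
\|w\|_{C^{1,\gamma}}\leq C\big(\|Q_A(w,\cdot)\|_{C^{-1,\gamma}}+\|w\|_{L^2}\big).
\end{equation}
Here $C$ depends only on $\gamma$, on the local geometry of $g$, and on bounds for $\|A^{\pm1}\|_{C^\gamma}$, $\|u\|_{C^2}$ and $|du|^{-1}$.

The contraction principle, applied to $w\mapsto w-dG(0)^{-1}G(w)$, gives

\begin{lemma}\label{ift}
Let $G$ be a $C^2$ map between Banach spaces, defined for $\|w\|\leq\Lambda^{-2}$, where $\Lambda\geq1$.
Assume $\|d^2G\|\leq\Lambda$, $\|dG(0)^{-1}\|\leq\Lambda$ and $\|G(0)\|\leq\Lambda^{-3}/4$.
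Then $G$ has a zero with $\|w\|\leq2\Lambda\|G(0)\|$, which depends continuously on $G$.
\end{lemma}

Let $\mathcal H$ be the space of $H^1$-sections of $u^\perp$ that are $L^2$-orthogonal to $\so u$.

\begin{lemma}\label{persist}
Fix $\gamma$, a smooth map $u$ with $du\neq0$ everywhere, and a bound for $\|A^{\pm1}\|_{C^\gamma}$. There is $C$ such that the following holds.
Suppose that $\Phi(A,T)=0$ and that $Q_A\colon\mathcal H\to\mathcal H^*$ has an inverse of norm at most $\Lambda$, where $\Lambda\geq1$.
Suppose also that $w\mapsto\int A(du,dw)$ has $C^{-1,\gamma}$-norm at most $\theta\leq(C\Lambda)^{-3}$.
Then every metric $h$ with $\|h-h_A\|_{C^\gamma}<\theta$ is conformal to a metric $h'$ which has an eigenmap to $S^{N-1}$ with eigenvalue $1$ and satisfies $\|h'-h_A\|_{C^\gamma}\leq C\Lambda\theta$.
\end{lemma}

\begin{proof}
Let $G\colon\mathcal H\cap C^{1,\gamma}\to C^{-1,\gamma}/\so u$ be the differential of $w\mapsto E_h(u^w)$.
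For $h=h_A$, the estimate \eqref{schauder} bounds $\|dG(0)^{-1}\|$ by a multiple of $\Lambda$.
Passing to $h$ changes $G(0)$ and $dG(0)$ by at most a multiple of $\theta$.
So Lemma~\ref{ift} gives $w$, of norm at most a multiple of $\Lambda\theta$, at which the full differential is $\zeta\mapsto\int Zu\cdot\zeta$ for some $Z\in\so$.

Choose $Z$ of least norm, so that $|Z|\leq C\|Zu\|_{L^2}$.
The energy is constant along $e^{sZ}u^w$, and this curve corresponds to a direction $\zeta$ with $|\zeta-Zu|\leq C|Z||w|$.
Hence $Z=0$ and $u^w$ is $n$-harmonic. Take $h'=|du^w|_h^2h$.
\end{proof}

\subsection{Two facts on divergences}

Put $\square=[-10,10]^n$.
By the Poincar\'e lemma, a smooth function $f$ with support in $\square$ and integral zero is the divergence of a vector field supported in $\square$, with $C^m$-norm at most $C_m\|f\|_{C^m}$ for all $m$.

Next, let $\varphi$ be a function without critical points and $Y=\nabla\varphi/|\nabla\varphi|^2$.
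Let $X(x,s)$ be a vector field with compact support in the domain of $\varphi$ and with $d\varphi(X)=0$, which is periodic of mean zero in a parameter $s$.
Let $\tilde X$ be its primitive in $s$ of mean zero. Then for $L>0$,
\begin{equation}\label{osc}
\dv\big[X(x,L\varphi)\big]=-L^{-1}\dv\big[\big(\dv_x(Y\otimes\tilde X-\tilde X\otimes Y)\big)(x,L\varphi)\big],
\end{equation}
where $\dv_x$ acts on the first index with $s$ fixed.
Indeed, the double divergence of the bivector field $(Y\otimes\tilde X-\tilde X\otimes Y)(x,L\varphi)$ vanishes.

\section{Proofs}\label{proofs}

From now on $N=8(n+1)$.

\subsection{Flat models}

Let $p_0,\dots,p_3\in\IR^3\subset\IR^n$ be the vertices of a regular tetrahedron centred at $0$, with $|p_a|^2=9/8$.
For $a\neq b$ put $t_{ab}=p_b+p_a/3$.
The $24$ vectors $\pm t_{ab}$ are distinct unit vectors, and $\sum_{b\neq a}t_{ab}=0$.
Define $V\colon\IR^n\to\IC^4=\IR^8$ by
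\[
V_a(x)=\frac1{\sqrt{12}}\sum_{b\neq a}C_{ab}\,e^{\ii t_{ab}\cdot x},\qquad
(C_{ab})=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\]

\begin{lemma}\label{block}
We have $|V|=1$, $\Delta V=V$ and $|dV|=1$.
The $\Lambda^2\IR^8$-valued form $V\wedge dV$ has mean zero.
At $x=0$, the number $1/n$ is not an eigenvalue of the pull-back metric.
\end{lemma}

\begin{proof}
The factor $e^{\ii p_a\cdot x/3}$ does not affect $|V_a|$, and $(C_{ab})/\sqrt3$ is orthogonal. So $|V|=1$. Clearly $\Delta V=V$, and hence $|dV|=1$.

Since the $\pm t_{ab}$ are distinct, $V_a\,dV_b$ has mean zero, and so has $\bar V_a\,dV_b$ for $a\neq b$.
The mean of $\bar V_a\,dV_a$ is $\frac\ii{12}\sum_bt_{ab}=0$.

The pull-back metric at $0$ is $\frac13(t_{12}^{\otimes2}+t_{23}^{\otimes2}+t_{31}^{\otimes2})$. These three vectors have mutual inner products $-1/6$, so the non-zero eigenvalues are $2/9$, $7/18$ and $7/18$.
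\end{proof}

To make the linearized problem solvable, we add small standing waves with generic frequencies.
A \emph{datum} is a point
\[
\sigma=\big(\Theta,(k_{a,s})_{1\leq a\leq N,\,1\leq s\leq3n}\big)\in\Sigma:=\mathrm O(n)\times(S^{n-1})^{3nN}.
\]
Its frequencies are the vectors $\pm\Theta t_{ab}$ and $\pm k_{a,s}$. We call $k_{a,s}$ \emph{auxiliary of type $a$}.
For a tuple of data in $\Sigma^j$, let $\cK$ be the collection of all their frequencies.
For $0<\eta\leq1$, an \emph{$\eta$-model} is a map
\[
v=\sum_{k\in\cK}c_ke^{\ii k\cdot x}\colon\IR^n\to\IR^N,\qquad c_{-k}=\bar c_k,\quad|c_k|\leq1,
\]
with the following property. For one distinguished datum, each auxiliary frequency $k$ of type $a$ has $c_k=s_ke_a$ with $\eta/(2n+2)\leq|s_k|\leq\eta$.

\begin{lemma}\label{local}
For each $j\leq n+1$ there are an open set $\Sigma_j\subset\Sigma^j$ of full measure and an integer $m_0$ such that the following holds for $\eta$-models $v$ with data in $\Sigma_j$.
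The constants are independent of $\eta$ and uniform for data in a compact subset of $\Sigma_j$.
\begin{itemize}
\item[(i)] For $Z\in\Lambda^2\IR^N$ there is $G\colon\IR^n\to\IR^N$, linear in $Z$ and supported in the unit ball, with $\int v\wedge G=Z$ and $\|G\|_{C^m}\leq C_m\eta^{-1}|Z|$.
\item[(ii)] Let $f\colon\IR^n\to\IR^N$ be smooth and supported in $\square$, with $\int v\wedge f=0$. Then there are a map $z$ and a function $p$, both supported in $\square$, with
\[
(\Delta-1)z-pv=f,\qquad\|(z,p)\|_{C^m}\leq C_m\eta^{-3}\|f\|_{C^{m+m_0}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may use complex valued functions and take real parts at the end.

\emph{Step 1: generic frequencies.}
Fix a connected component of $\Sigma^j$, and let $\IF$ be the quotient field of its ring of complex polynomial functions. We regard the frequencies as distinct points of $\IF^n$.
Write $\xi^2=\xi\cdot\xi$ and
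\[
F_k(\xi)=\prod_{l\in\cK\setminus\{k\}}\big((\xi-k+l)^2-1\big).
\]
Fix one datum and one type. Let $J\subset\IF[\xi]$ be generated by $\xi^2-1$ and by the $F_k$ for the corresponding $3n$ auxiliary frequencies $k$.
We claim that $J$ contains every polynomial vanishing on $\cK$.

Suppose that $J$ has a zero $\xi\notin\cK$ over the algebraic closure of $\IF$.
For each of the $3n$ frequencies $k$ there is $l=l(k)\neq k$ with
\[
k\cdot(\xi+l)=1+\xi\cdot l.
\]
Join $k$ to $k'\neq k$ if $l(k)=\pm k'$.
No subgraph of this graph has more edges than vertices, so it is $3$-colourable. Hence there are $n$ mutually non-adjacent vertices $k_1,\dots,k_n$.
Let $\IF_0$ be generated by all other parameters.
Either $l(k_r)\in\IF_0^n$, and then $\xi+l(k_r)\neq0$, or $l(k_r)=-k_r$, and then $k_r\cdot\xi=1$.
In both cases $k_r$ lies on a hyperplane section of the irreducible quadric $k^2=1$, defined over $\IF_0(\xi)$.
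So the transcendence degree of $\IF_0(\xi,k_1,\dots,k_n)$ over $\IF_0$ is at most $(n-1)+n(n-2)$.
This is impossible, because that of $\IF$ is $n(n-1)$.

Now let $l_0\in\cK$ and $k\neq\pm l_0$. At $\xi=-l_0$, only the factor $l=l_0$ of $F_k$ vanishes, so the gradient of $F_k$ there is a non-zero multiple of $k$.
These vectors $k$ span $\IF^n$.
Thus the zeros of $J$ lie in $\cK$ and are simple, which proves the claim.

Apply the claim to each monomial of degree at most $|\cK|$ minus a Lagrange interpolant of it on $\cK$. This gives finitely many identities over $\IF$.
Let $\Sigma_j$ be the set where no denominator in them vanishes, and where two frequencies, or two sums of two frequencies, agree only if they agree identically.
For data in $\Sigma_j$ we then have:
\begin{itemize}
\item[(A)] A polynomial of degree at most $|\cK|$ which vanishes on $\cK$ is a combination of the generators of $J$. The coefficients are polynomials of bounded degree that depend linearly on it, with locally uniform bounds.
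\item[(B)] If $k$ is auxiliary and $l\neq-k$, then $k+l$ determines $\{k,l\}\subset\cK$.
\end{itemize}

\emph{Step 2: the Fourier coefficients on $\cK$.}
Let $D=-\ii\partial$, and fix an even bump function $\psi\geq0$ supported in $\{|x|\leq1/2\}$. Then $\hat\psi(\xi)>0$ for $|\xi|\leq2$.
By interpolation, the Fourier transform of $H(D)\psi$, with $H$ a polynomial, can be prescribed on $\cK$ or on $\cK+\cK$.
For each $a$, pick two auxiliary frequencies $k_a,k_a'$ of type $a$ of the distinguished datum.

For (i), put $G_l=\int Ge^{\ii l\cdot x}$ and require $G_l=0$ for $l\in\cK\setminus\{k_1,\dots,k_N\}$. Then $\int v\wedge G=\sum_as_{k_a}e_a\wedge G_{k_a}$, and we can choose the $G_{k_a}$ to make this equal to $Z$.

For (ii), let $\mathsf c$ and $\mathsf f$ be the matrices with columns $c_l$ and $\int fe^{\ii l\cdot x}$, for $l\in\cK$.
By assumption $\mathsf f\mathsf c^t$ is symmetric.
Let $(\mathsf e_l)$ be the standard basis of $\IC^\cK$, and define a right inverse $\mathsf r$ of $\mathsf c$ by $\mathsf re_a=s_{k_a}^{-1}\mathsf e_{k_a}$. Then
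\[
X=\mathsf r\mathsf f+(\mathsf r\mathsf f)^t-\mathsf r\mathsf f\mathsf c^t\mathsf r^t
\]
is symmetric and $\mathsf cX=\mathsf f$.
The vectors
\[
y=\mathsf e_{k_a}-\frac{s_{k_a}}{s_{k_a'}}\mathsf e_{k_a'},\qquad y'=\mathsf e_{-k_a}-\frac{\bar s_{k_a}}{s_{k_a'}}\mathsf e_{k_a'}
\]
lie in the kernel of $\mathsf c$. Subtracting a multiple of $y\otimes y'+y'\otimes y$ for each $a$, we arrange that $X_{k_a,-k_a}=0$.
By (B), $X_{kl}$ now depends only on $k+l$.
So there is $p_0=H(D)\psi$ with $\int p_0e^{\ii(k+l)\cdot x}=X_{kl}$ and $\|p_0\|_{C^m}\leq C_m\eta^{-2}\|f\|_{C^0}$.
The Fourier transform of $f-p_0v$ vanishes on $\cK$.

\emph{Step 3: division.}
Let $l\in\cK$. By the Poincar\'e lemma, any function $\phi$ supported in $\square$ can be written as
\[
\phi=\frac{\hat\phi(l)}{\hat\psi(l)}\psi+\sum_r(D_r-l_r)\phi_r
\]
with $\phi_r$ supported in $\square$.
Treat the $\phi_r$ in the same way with the next frequency, and continue through $\cK$.
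We obtain $\phi=H_0(D)\psi+\sum_\nu H_\nu(D)\phi_\nu$, where all degrees are at most $|\cK|$ and the $H_\nu$ vanish on $\cK$.
If $\hat\phi$ vanishes on $\cK$, so does $H_0$.
By (A), the $a$-th component of $f-p_0v$ therefore has the form
\[
(\Delta-1)\phi_0+\sum_kF_k(D)\phi_k,
\]
where $k$ runs over the distinguished auxiliary frequencies of type $a$.

Put $p_k=s_k^{-1}e^{-\ii k\cdot x}F_k(D)\phi_k$. Then
\[
p_ke^{\ii l\cdot x}=s_k^{-1}F_k(D+k-l)\big(e^{\ii(l-k)\cdot x}\phi_k\big),
\]
and for $l\neq k$ the operator on the right has the factor $\Delta-1$.
Hence $p_kv=F_k(D)\phi_k\,e_a+(\Delta-1)z_k$ with $z_k$ supported in $\square$.
Summing up gives $(z,p)$. This step costs a bounded number of derivatives and one more factor $\eta^{-1}$.
\end{proof}

\subsection{Approximate eigenfunctions}

Denote the metric in Theorem~\ref{main} by $g_0$. For small $\eps>0$ we use the background metric
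\[
g=\eps^{-4}g_0,\qquad\text{and we put}\quad\eta=\eps^{1/20}.
\]
The local geometry of $g$ is uniformly bounded, and $\vol(M,g)\leq C\eps^{-2n}$.
For a tensor $f$ on $M$, the notation $f=O(\delta)$ means that $\|f\|_{C^m}\leq C_m\delta$ for every $m$, with $C_m$ independent of $\eps$.

By \cite[Propositions 2.5 and 2.7]{LS}, there is $C$ such that for every $s>0$ the manifold is covered by sets of diameter at most $Cs$, coloured with $n+1$ colours, with sets of equal colour at distance at least $s$.
Take $s=3/\eps$ and let $U_i$ be the open $1/\eps$-neighbourhoods of these sets.
Choose $\chi_i\in C_c^\infty(U_i)$ with
\[
\chi_i\geq0,\qquad\sum_i\chi_i^2=1,\qquad|\nabla^m\chi_i|\leq C_m\eps^m.
\]
Let $x_i$ be normal coordinates centred in $U_i$.
We can arrange that, for one index, $\chi_i=1$ near the centre $y_0$ of $x_i$.

Call a set of indices a \emph{cluster} if the corresponding $U_i$ all meet one ball of radius $1/(3\eps)$.
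A cluster contains each colour at most once, and each index lies in boundedly many clusters.
Within distance $C/\eps$ of $U_i$, the metric in the chart $x_i$ is Euclidean up to $O(\eps^2)$. The differential of a transition map within a cluster is a constant orthogonal matrix up to $O(\eps^2)$.

We choose a datum $\sigma_i$ for each $i$ so that the data of every cluster, rotated into the chart of its first member, lie in a compact subset of $\Sigma_j$ independent of $\eps$.
To see that this is possible, choose the $\sigma_i$ independently and uniformly.
If the compact sets are large, the probability of failure for each cluster is as small as we like. Each such event is independent of all but a bounded number $d$ of the others.
Once these probabilities are at most $1/(e(d+1))$, the Lov\'asz local lemma \cite[Chapter 5]{AS} gives a choice with no failure.

Split $\IR^N$ into $n+1$ copies of $\IR^8$, one for each colour. Let $\iota_i$ be the inclusion of the copy with the colour of $U_i$, and define
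\[
v^0=\sum_i\chi_i\Big(\iota_iV(\Theta_i^{-1}x_i)+\eta\sum_{a,s}\cos(k^i_{a,s}\cdot x_i)\,e_a\Big).
\]
Then $|v^0|^2=1+O(\eta)$ and $|dv^0|^2=1+O(\eta)$.

We say that $f\colon M\to\IR^N$ \emph{has size $\delta$ relative to $v$} if $f=O(\delta)$ and $v\wedge f=\dv R$ with $R=O(\delta)$.

\begin{lemma}\label{start}
The map $(\Delta-1)v^0$ has size $\eps$ relative to $v^0$.
\end{lemma}

\begin{proof}
Locally, $v^0$ is a sum of boundedly many terms $\chi ce^{\ii\theta}$, where $c$ is constant, $|d\theta|^2=1+O(\eps^2)$, and $d\chi$ and $\nabla d\theta$ are $O(\eps)$.
Hence $(\Delta-1)v^0=O(\eps)$.
Moreover, $v^0\wedge(\Delta-1)v^0=-\dv(v^0\wedge\nabla v^0)$ and
\[
v^0\wedge\nabla v^0=\frac\ii2\sum\chi\chi'\,c\wedge c'\,e^{\ii(\theta+\theta')}\nabla(\theta'-\theta)+O(\eps).
\]
For each $i$, the terms coming from opposite frequencies of $\sigma_i$ cancel. For the cosines this holds because $c\wedge c'=0$, and for $V$ it follows from Lemma~\ref{block}.

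In every other term, $\varphi=\theta+\theta'$ has gradient bounded away from zero, by the choice of the data.
The field $X=\chi\chi'\nabla(\theta'-\theta)$ satisfies $d\varphi(X)=O(\eps^2)$, so we may replace it by its projection to $\ker d\varphi$.
Now apply \eqref{osc} to $e^{\ii s}X$ with $L=1$, and use that $\nabla X$ and $\nabla Y$ are $O(\eps)$.
\end{proof}

For a map $v$ and a function $q$, the linearization of $(\Delta-q)v$ is
\[
\cL(z,p)=(\Delta-q)z-pv.
\]

\begin{lemma}\label{glue}
Let $v=v^0+O(\eta^{10})$ and $q=1+O(\eta^{10})$, and let $f$ have size $\delta$ relative to $v$.
Then there are $(z,p)=O(\eta^{-4}\delta)$ and $R'=O(\eta\delta)$ with
\[
f-\cL(z,p)=O(\eta\delta),\qquad v\wedge f-v\wedge\Delta z-z\wedge\Delta v=\dv R'.
\]
\end{lemma}

\begin{proof}
Take a maximal $1$-separated set $\{y_\nu\}$ and a partition of unity $\psi_\nu=O(1)$ subordinate to the balls $B(y_\nu,2)$.
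The sets $U_i$ meeting $B(y_\nu,20n)$ form a cluster. Let $\square_\nu$ be the copy of $\square$ centred at $y_\nu$ in the chart of its first member.
Freeze the $\chi_i$ at $y_\nu$ and replace the transition maps by Euclidean motions.
Since some $\chi_i(y_\nu)$ is at least $(n+1)^{-1/2}$, this gives an $\eta$-model $v_\nu$ with $v=v_\nu+O(\eta^{10})$ on $\square_\nu$.

By perturbation, Lemma~\ref{local}(i) also holds for $v$ and $dV_g$. That is, for each $Z$ there is $G$ supported in $B(y_\nu,2)$ with
\begin{equation}\label{transfer}
\int v\wedge G=Z,\qquad G=O(\eta^{-1}|Z|).
\end{equation}

Write $v\wedge f=\dv R$ with $R=O(\delta)$. Then $\int v\wedge\psi_\nu f=\sum_\mu Z_{\nu\mu}$, where
\[
Z_{\nu\mu}=\int\psi_\nu\,d\psi_\mu(R)-\psi_\mu\,d\psi_\nu(R)=-Z_{\mu\nu}.
\]
For each pair of intersecting balls, use \eqref{transfer} in one of them to choose $G_{\nu\mu}=-G_{\mu\nu}$ with $\int v\wedge G_{\nu\mu}=Z_{\nu\mu}$.
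The maps $f_\nu=\psi_\nu f-\sum_\mu G_{\nu\mu}$ are $O(\eta^{-1}\delta)$ and supported in $\square_\nu$. They satisfy $\sum f_\nu=f$ and $\int v\wedge f_\nu=0$.

By Lemma~\ref{local}(i), a change of $f_\nu$ by $O(\eta^8\delta)$ makes $\int v_\nu\wedge f_\nu\,dx$ vanish.
Lemma~\ref{local}(ii) then gives $(z_\nu,p_\nu)=O(\eta^{-4}\delta)$, supported in $\square_\nu$, such that the original $f_\nu$ satisfies $f_\nu-\cL(z_\nu,p_\nu)=O(\eta^6\delta)$.
We have the identity
\begin{equation}\label{wedge}
v\wedge f_\nu-v\wedge\Delta z_\nu-z_\nu\wedge\Delta v=v\wedge\big(f_\nu-\cL(z_\nu,p_\nu)\big)-z_\nu\wedge(\Delta-q)v.
\end{equation}
The left side has integral zero, and the right side is $O(\eta^6\delta)$.
So it is the divergence of a field which is $O(\eta^6\delta)$ and supported in $\square_\nu$.
Now sum over $\nu$, using that the cubes have bounded overlap.
\end{proof}

\begin{prop}\label{approx}
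For every $K$ and all small $\eps$ there are $v=v^0+O(\eta^{10})$ and $q=1+O(\eta^{10})$ with $(\Delta-q)v=O(\eps^K)$ and the following property.
For every $f=O(1)$ with $\int v\wedge f=0$ there is $(z,p)=O(\eps^{-n-5})$ with $\cL(z,p)=f+O(\eps^K)$.
\end{prop}

\begin{proof}
Suppose that $f=(\Delta-q)v$ has size $\delta\leq\eps$. Apply Lemma~\ref{glue} and pass to $(v-z,q-p)$.
The new error is $f'=f-\cL(z,p)-pz$, and
\[
(v-z)\wedge f'=\dv(R'-z\wedge\nabla z).
\]
Since $\eta^{-8}\delta^2\leq\eta\delta$, it has size $\eta\delta$ relative to $v-z$.
Starting from Lemma~\ref{start}, we reach $(\Delta-q)v=O(\eps^{K'})$ in finitely many steps, for any given $K'$. All corrections are $O(\eta^{16})$.

For the second assertion, note that a function of mean zero which is $O(\delta)$ is the divergence of a field which is $O(\eps^{-n-4}\delta)$.
This follows by solving the Poisson equation and using $\lambda_1(g)\geq c\eps^4$, the volume bound and interior estimates.
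So the given $f$ has size $\delta=\eps^{-n-4}$.

Apply Lemma~\ref{glue}. By \eqref{wedge}, the remainder $f'=f-\cL(z,p)$ satisfies
\[
v\wedge f'=\dv R'+z\wedge(\Delta-q)v.
\]
Let $K'$ be large in terms of $K$ and $n$. By \eqref{transfer}, we can discard a term $O(\eps^K)$ from $f'$ so that $\int v\wedge f'=0$, and what remains has size $\eta\delta+\eps^K$.
Repeating this finitely many times proves the assertion.
\end{proof}

\subsection{Making the density constant}

The next lemma keeps the map $u$ fixed. It raises the density to $1$ and changes the first variation very little.

\begin{lemma}\label{convex}
There is $\delta_0=\delta_0(n)>0$, and for every $K$ there is $\gamma=\gamma(n,K)\in(0,\frac12]$, such that the following holds for small $\eps$ and $\delta$, with thresholds independent of each other.
Let $A$ and $u$ be smooth with
\[
|A-I|\leq\delta_0,\qquad\delta\leq-\Phi(A,T)\leq3\delta,\qquad\|A\|_{C^2}+\|T\|_{C^2}\leq\delta^{-1}.
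\]
Then there is a smooth $A'$, depending continuously on $(A,u)$ in $C^\infty$, such that:
\begin{itemize}
\item[(a)] $\Phi(A',T)=0$.
\item[(b)] $\|A'-A\|_{C^0}\leq C\delta^{1/2}$ and $\|A'-A\|_{C^\gamma}\leq\delta^{1/4}$.
\item[(c)] For each $1$-form $\Omega$ we have $\dv((A'-A)\Omega)=\dv R$ with $\|R\|_{C^{1/2}}\leq\delta^K\|\Omega\|_{C^2}$.
\item[(d)] Fix $\eps$, $u$ and $A_*$ with $\Phi(A_*,T)=0$ and $|A_*-I|<\delta_0$, and take $A=e^{(n-2)\delta/2}A_*$. If $X\not\equiv0$ is a smooth symmetric $2$-tensor with $\langle A_*,X\rangle=0$, then $\liminf_{\delta\to0}\delta^{-1}\int\langle A',X\rangle^2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first consider \eqref{Phi} as a function of symmetric matrices. Derivatives are taken with respect to $A$.

\emph{Directions.}
Let $T_0\geq0$ have trace $1$. At $(I,T_0)$ we have
\[
d\Phi(B)=\langle B,S\rangle,\quad S=T_0-\tfrac1{n-2}I,\qquad d^2\Phi(B,B)=\tfrac1{n-2}|B|^2-\langle B,T_0\rangle^2.
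\]
For a unit vector $\xi$ let $W_\xi=\{B:B\xi=0\}$ and $P_\xi=I-\xi\otimes\xi\in W_\xi$. Both $d\Phi(P_\xi)$ and $d\Phi(I)$ are negative.
Call $B\in W_\xi$ \emph{admissible} if $d\Phi(B)=0$ and $d^2\Phi(B,B)>0$.
As $n\geq3$, there is a non-zero trace-free $B\in W_\xi$ orthogonal to $T_0$, and it is admissible.
So the admissible elements form a non-empty open subset of $W_\xi\cap\ker d\Phi$.

As $\xi$ varies, they span $\ker d\Phi$.
Indeed, a quadratic form $X$ orthogonal to all of them is a multiple of $S$ on each hyperplane.
Fix $y$ with $S(y,y)\neq0$. Every vector lies in a hyperplane with $y$, so $X$ is a multiple of $S$.
We can therefore choose admissible matrices which together with $I$ form a basis of the symmetric matrices.

For $(A,T)$ near $(I,T_0)$, add a multiple of $P_\xi$ to each chosen $B$ and rescale. This gives smooth functions $B(A,T)\in W_\xi$ with $d\Phi(B)=0$ and $d^2\Phi(B,B)=4$ at $(A,T)$. Together with $A$ they still form a basis.

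\emph{Loops.}
The function
\[
b^{-2}\big[\Phi(A+br\cos s\,B+b^2yP_\xi,T)-\Phi(A,T)\big]
\]
extends smoothly to $b=0$, with value $2r^2\cos^2s+y\,d\Phi(P_\xi)$.
For small $b$ and $r$ near $1$, set it equal to $1$ and solve for $y$ by the implicit function theorem.
At $b=0$ the mean of $y$ over $s$ is $(1-r^2)/d\Phi(P_\xi)$. So we can then choose $r$, smoothly in $(A,T,b)$, to make this mean vanish.
We obtain a smooth family of loops $\Gamma(A,T,b,s)\in W_\xi$ of mean zero, with
\[
\Phi(A+\Gamma,T)=\Phi(A,T)+b^2,\qquad|\Gamma-b\cos s\,B|\leq Cb^2.
\]

\emph{Iteration.}
Cover the compact set of all $T_0$ by finitely many of the above neighbourhoods, and take subordinate functions $\vartheta_\nu$ with $\sum\vartheta_\nu^2=1$ near this set. This fixes $\delta_0$.
In the chart $x_i$, the function \eqref{Phi} differs from the matrix function by a function of $x$ alone, so the same loops apply.

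Let $j=1,\dots,j_0$ enumerate the triples consisting of a colour, an index $\nu$, and one of the chosen pairs $(\xi,B)$ for $\nu$. The number $j_0$ depends only on $n$.
On each $U_i$ of that colour put
\[
\varphi_j=\xi\cdot x_i,\qquad\psi_j=c_n\chi_i\vartheta_\nu(T),\qquad b_j=\psi_j\sqrt{-\Phi(A,T)},
\]
with $c_n$ chosen so that $\sum_j\psi_j^2=1$. Define
\[
A_0=A,\qquad A_j=A_{j-1}+\Gamma_j(A_{j-1},T,b_j,L_j\varphi_j),\qquad A'=A_{j_0}.
\]
This gives (a) and the first bound in (b), for any $L_j$.

Suppose that $\|A_{j-1}\|_{C^2}$ is bounded by a power of $\delta^{-1}$.
Since $\Gamma_jd\varphi_j=0$, formula \eqref{osc} applies to the vector field $\Gamma_j\Omega$. It gives $\dv((A_j-A_{j-1})\Omega)=\dv R_j$ with
\[
\|R_j\|_{C^{1/2}}\leq L_j^{-1/2}\delta^{-D_j}\|\Omega\|_{C^2},
\]
where $D_j$ does not depend on $L_j$.
Take for $L_j$ a sufficiently large power of $\delta^{-1}$, larger than the previous ones. Then $\|A_j\|_{C^2}$ is again bounded by a power of $\delta^{-1}$, and (c) follows by induction.
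All exponents depend only on $n$ and $K$. Interpolation between $C^0$ and $C^1$ now gives the second bound in (b).

In (d), the function $\delta^{-1/2}\langle A',X\rangle$ differs by at most $C\delta^{1/2}$ from
\[
\sum_j\psi_j\langle B_j(A_*,T),X\rangle\cos(L_j\varphi_j).
\]
Since $L_1\to\infty$ and $L_j/L_{j-1}\to\infty$, the integral of its square tends to $\frac12\sum_j\int\psi_j^2\langle B_j,X\rangle^2$. This is positive by the basis property.
\end{proof}

\subsection{Exact eigenmaps}

We write $du\odot dw$ for the symmetric part of $\sum_adu_a\otimes dw_a$.

\begin{prop}\label{exact}
There is $\gamma=\gamma(n)>0$ such that for all small $\eps$ there are a smooth $A_*$ with $\|A_*-I\|_{C^\gamma}\leq C\eta^{1/4}$ and an eigenmap $u_*\colon(M,h_{A_*})\to S^{N-1}$ with eigenvalue $1$ and the following property.
If $w\in\ker Q_{A_*}$ and $du_*\odot dw=\phi\,du_*\odot du_*$ for a function $\phi$, then $w\in\so u_*$.
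\end{prop}

\begin{proof}
Let $\kappa$ be a large constant.
The letter $\beta$ denotes exponents which may change from line to line. They depend only on $n$, and not on $\kappa$ or $\gamma$.
We take $\kappa$ large compared with the finitely many $\beta$ that occur, and then $\eps$ small.

\emph{Step 1: a family of approximate solutions.}
Take $(v,q)$ from Proposition~\ref{approx} with $K=3\kappa$. Put $\rho=|v|$, $u=v/\rho$ and $A=\rho^2I$. Then $\Phi(A,T)=O(\eta)$.
After multiplying $v$ by a constant $1+O(\eta)$, we have $\frac32\delta\leq-\Phi(A,T)\leq\frac52\delta$, where $\delta$ is a fixed multiple of $\eta$.
For every map $y$,
\begin{equation}\label{ground}
\rho\Delta(\rho y)=-\dv(\rho^2\nabla y)+(\rho\Delta\rho)\,y.
\end{equation}
By duality, \eqref{transfer} gives
\begin{equation}\label{full}
\|Zu\|_{L^2}\geq c\eta|Z|\qquad\text{for }Z\in\so.
\end{equation}

Let $\mathcal V$ be the span of the $\IR^N$-valued eigenfunctions of $\Delta$ with eigenvalue at most $12$, and let $P$ be the orthogonal projection onto $\mathcal V$.
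By elliptic estimates, $f=O(\|f\|_{L^2})$ for $f\in\mathcal V$. Hence $\dim\mathcal V\leq C\eps^{-2n}$.
Let $\Pi f=f-Z_fu$ be the $L^2$-projection onto the orthogonal complement of $\so u$. Then $\int v\wedge\rho^{-1}\Pi f=0$.
Applying Proposition~\ref{approx} for an orthonormal basis of $\mathcal V$, we get a linear map $f\mapsto(z_f,p_f)$ on $\mathcal V$ with
\begin{equation}\label{inverse}
(z_f,p_f)=O(\eps^{-\beta}\|f\|_{L^2}),\qquad\rho\,\cL(z_f,p_f)=\Pi f+O(\eps^{2\kappa}\|f\|_{L^2}).
\end{equation}

Let $\mathcal B=\{f\in\mathcal V:\|f\|_{L^2}\leq\eps^\kappa\}$.
For $f\in\mathcal B$ put $v_f=v+z_f$, $u_f=v_f/|v_f|$ and $A_f=|v_f|^2I$. Then
\[
|v_f|(\Delta-q-p_f)v_f=\Pi f+O(\eps^{2\kappa-\beta}).
\]
Apply Lemma~\ref{convex} to $(A_f,u_f)$ with $K=41\kappa$. This gives $A_f'$ and fixes $\gamma$.
By \eqref{ground} for $|v_f|$ and by (c), the functional
\begin{equation}\label{residual}
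w\mapsto\int A_f'(du_f,dw)-\int\Pi f\cdot w
\end{equation}
on sections of $u_f^\perp$ has $C^{-1,\gamma}$-norm at most $\eps^{2\kappa-\beta}$.

\emph{Step 2: reduction to $\mathcal B$.}
With $h_f=h_{A_f'}$, consider
\[
\mathcal F_f(w)=E_{h_f}(u_f^w)-\int\Pi f\cdot u_f^w+\tfrac32\|P(u_f^w-u_f)\|_{L^2}^2.
\]
Its differential at $0$ is \eqref{residual}. By \eqref{Q}, its Hessian at $0$ is at least
\[
\tfrac12\|dw\|_{L^2}^2-2\|w\|_{L^2}^2+3\|Pw\|_{L^2}^2\geq\tfrac14\|dw\|_{L^2}^2+\|w\|_{L^2}^2.
\]
By (b), the $A_f'$ are bounded in $C^\gamma$ uniformly in $\eps$.
Using \eqref{schauder} and the volume bound, we see that $d\mathcal F_f\colon C^{1,\gamma}\to C^{-1,\gamma}$ satisfies the hypotheses of Lemma~\ref{ift} with $\Lambda=\eps^{-\beta}$.

These bounds survive a sufficiently $C^1$-small change of $h_f$.
Fix a real analytic structure on $M$. Analytic metrics are $C^1$-dense, so with a finite partition of unity on $\mathcal B$ we may replace $h_f$ by a continuous family of analytic metrics.
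Lemma~\ref{ift} gives critical points $w_f$, continuous in $f$, with $\|w_f\|_{C^{1,\gamma}}\leq\eps^{2\kappa-\beta}$.

The map $f\mapsto3P(u_f^{w_f}-u_f)$ thus sends $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point $f$. Put $u_*=u_f^{w_f}$. Then
\[
dE_{h_f}(u_*)(\zeta)=\int(\Pi f-f)\cdot\zeta=-\int Z_fu\cdot\zeta\qquad\text{for }\zeta\perp u_*.
\]
The left side vanishes for $\zeta=Z_fu_*$. Since $\|u_*-u\|_{C^{1,\gamma}}\leq\eps^{\kappa-\beta}$, \eqref{full} gives $Z_f=0$.
So $u_*$ is $n$-harmonic with $du_*\neq0$ everywhere.
It is an analytic eigenmap with eigenvalue $1$ for the analytic metric $h_*=|du_*|_{h_f}^2h_f$.

Write $h_*=h_{A_*}$. Then $\|A_*-A_f'\|_{C^\gamma}\leq\eps^{\kappa-\beta}$, which gives the bound on $A_*-I$.
Together with (c) it also gives
\begin{equation}\label{weak}
\Big|\int(A_*-A)(\Omega,d\zeta)\Big|\leq\eps^{\kappa-\beta}\|\Omega\|_{C^2}\|d\zeta\|_{L^2}.
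\end{equation}

\emph{Step 3: if $w\cdot u_*=0$ and $\Delta_{h_*}w=w$, then $w\in\so u_*$.}
By \eqref{full}, we may subtract an element of $\so u_*$ and assume $\Pi w=w$.
Suppose that $\|w\|_{L^2}=1$. The equation for $w$ reads
\begin{equation}\label{eigen}
\int A_*(dy,dw)-A_*(du_*,du_*)\,y\cdot w=0\qquad\text{for all }y.
\end{equation}
It implies $\|dw\|_{L^2}^2\leq2$, and hence $\int\Pi Pw\cdot w=\|Pw\|_{L^2}^2\geq\frac12$.

Let $(z,p)$ be the pair in \eqref{inverse} belonging to $Pw$, and put $y=z/\rho$.
Formula \eqref{ground}, applied to $u$ and multiplied by $u$, shows that $\rho(\Delta-q)\rho=-A(du,du)+O(\eps^{3\kappa})$.
Applying it to $y$, we obtain
\[
\tfrac12\leq\int\big(A(dy,dw)-A(du,du)\,y\cdot w-p\rho^2u\cdot w\big)+\eps^{\kappa-\beta}.
\]
Note that $A(du,du)\,y\cdot w=A(du,d((y\cdot w)u))$.
So by \eqref{weak} we may replace $A$ by $A_*$, and then $u$ by $u_*$, with an error of at most $\eps^{\kappa-\beta}$.
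The integral then vanishes by \eqref{eigen}. This contradiction shows that $w=0$.

\emph{Step 4: the stated property.}
In this step we use the metric $h_*$, and we write $u=u_*$ and $T=du\odot du$.
Let $w\in\ker Q_{A_*}$ with $du\odot dw=\phi T$. Taking the trace gives $\phi=\langle du,dw\rangle$.
By \eqref{Q},
\begin{equation}\label{jacobi}
\Delta w-w-(n-2)\,du(\nabla\phi)\quad\text{is parallel to }u.
\end{equation}
Since $\dv T=0$ and $u\cdot dw=-w\cdot du$, it follows that
\[
2T(\nabla\phi)=\dv(2\,du\odot dw)=d\phi-(\Delta w-w)\cdot du=d\phi-(n-2)T(\nabla\phi).
\]
Thus $(nT-h_*)(\nabla\phi)=0$.

As $\eps\to0$, the eigenvalues of $T$ at $y_0$ converge to those in Lemma~\ref{block}.
So the analytic tensor $nT-h_*$ is invertible at $y_0$, and hence on a dense set. Therefore $\phi$ is constant.
As $\int\phi=\int w\cdot\Delta u=0$, we get $\phi=0$.
Finally, $u\cdot\Delta w=\Delta(u\cdot w)-w\cdot\Delta u+2\phi=0$. So \eqref{jacobi} gives $\Delta w=w$, and Step 3 applies.
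\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps=\lambda^{-1/4}$, and write $(u,A)$ for the pair $(u_*,A_*)$ of Proposition~\ref{exact}.
From now on $\eps$ is fixed, and the symbols $O$ and $o$ refer to a new parameter $t\to0$.

Apply Lemma~\ref{convex} with $K=5$ and $\delta=t$ to $e^{(n-2)t/2}A$, and call the result $A_t'$.
Let $\alpha<1/160$ be positive and smaller than the exponents $\gamma$ in this application and in Proposition~\ref{exact}. It can be chosen depending only on $n$.
Put $A_t=e^{-(n-2)t/2}A_t'$ and $Q_t=Q_{A_t}$, so that $Q_{A_t'}=e^{(n-2)t/2}Q_t$.
We have $\|A_t-A\|_{C^0}\leq C\sqrt t$ and
\begin{equation}\label{weak2}
\Big|\int(A_t-A)(\Omega,d\zeta)\Big|\leq Ct^5\|\Omega\|_{C^2}\|d\zeta\|_{L^2}.
\end{equation}
We claim that $Q_t\colon\mathcal H\to\mathcal H^*$ has an inverse of norm at most $C/t$ for small $t$.

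Suppose not. Since $Q_t$ is symmetric, there are then $w_t\in\mathcal H$ of norm $1$ with $\|Q_t(w_t,\cdot)\|_{\mathcal H^*}=o(t)$ along a sequence $t\to0$.
Write $w_t=w+\sqrt t\,y$, where $w\in\ker Q_A\cap\mathcal H$ and $y$ is $L^2$-orthogonal to $\ker Q_A$. Both depend on $t$.
As $\|Q_t-Q_A\|\leq C\sqrt t$, the sections $y$ are bounded in $H^1$.
Along a subsequence, $y$ converges weakly, and $w$ converges to a non-zero element of the finite dimensional space $\ker Q_A\cap\mathcal H$.

Put
\[
\phi=\frac{A(du,dw)}{A(du,du)},\qquad X=du\odot dw-\phi T,\qquad a=t^{-1/2}\langle A_t,X\rangle.
\]
Since $\langle A,X\rangle=0$, the functions $a$ are bounded, and by \eqref{weak2} they tend weakly to $0$.
By Proposition~\ref{exact}, the limit of $X$ is not identically zero. So Lemma~\ref{convex}(d) gives
\begin{equation}\label{positive}
\liminf\|a\|_{L^2}>0.
\end{equation}

Write $(f_1,f_2)_t=\int f_1f_2/A_t(du,du)$ and $b=A_t(du,dy)$.
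Insert $A_t(du,dw)=\phi A_t(du,du)+\sqrt t\,a$ into \eqref{Q}. This gives
\begin{align*}
Q_t(w,\zeta)={}&\int A_t(dw,d\zeta)-A_t\big(du,d((w\cdot\zeta)u)\big)+(n-2)A_t(\phi\,du,d\zeta)\\
&+(n-2)\sqrt t\,\big(a,A_t(du,d\zeta)\big)_t.
\end{align*}
With $A$ in place of $A_t$, the first line would be $Q_A(w,\zeta)=0$. By \eqref{weak2}, it is therefore $O(t^5\|\zeta\|_{H^1})$.

We now test $Q_t(w_t,\cdot)=o(t)$ in three ways.
Testing with a fixed smooth $\zeta\in\mathcal H$ and dividing by $\sqrt t$ shows that the weak limit of $y$ lies in $\ker Q_A$. It is also orthogonal to this kernel, so $y\to0$ in $L^2$.
Testing with $w$, and using that $\int\phi\langle A_t,X\rangle=O(t^5)$ by \eqref{weak2}, gives
\[
(a,a)_t+(a,b)_t=o(1).
\]
Testing with $y$ gives
\[
\int A_t(dy,dy)+(n-2)\big[(a,b)_t+(b,b)_t\big]=o(1).
\]
Combining these, we find
\[
\int A_t(dy,dy)+(n-2)(a+b,a+b)_t=o(1).
\]
Hence $dy$, $b$ and $a$ all tend to $0$ in $L^2$. This contradicts \eqref{positive} and proves the claim.

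Since $u$ is harmonic for $h_A$, Lemma~\ref{convex}(c) shows that $w\mapsto\int A_t'(du,dw)$ has $C^{-1,\alpha}$-norm $O(t^5)$. By (b), $A_t'\to A$ in $C^\alpha$.
So for small $t$, Lemma~\ref{persist} applies to $A_t'$ with $\Lambda=C/t$ and $\theta=t^4$.
We obtain a $C^\alpha$-open neighbourhood $U$ of $[h_{A_t'}]$ in which every class has a representative $h'$ carrying an eigenmap to $S^{N-1}$ with eigenvalue $1$.
If $t$ is small enough, then $\|h'-g\|_{C^\alpha}\leq C\eta^{1/4}$ with $C$ independent of $\eps$.

For $h=\eps^4h'$ the eigenvalue is $\eps^{-4}=\lambda$. Distances scale by $\eps^2$, so
\[
\|h-g_0\|_{C^\alpha(M,g_0)}\leq C\eps^{1/80-2\alpha}.
\]
This tends to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{generic} and \ref{dense}]
Corollary~\ref{dense} and the first assertion of Corollary~\ref{generic} follow from Theorems~\ref{main} and \ref{extremal}.

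For the second assertion we use the invariant $\operatorname{diam}^n/\vol$. It is $C^0$-continuous, and it is unbounded on each conformal class, since one can stretch a small ball conformally into a long thin tube.
Suppose that every class in a non-empty open set $U_m$ contains $m$ extremal metrics on which this invariant takes distinct values, all at most $C_m$.
Choose $g$ with $[g]\in U_m$ and invariant larger than $C_m$.
For small $\delta$, Theorem~\ref{main} gives a non-empty open set $U_{m+1}\subset U_m$ with the same property for $m+1$.
As $U_0$ can be any non-empty open set, the assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
Rescale so that the eigenvalue is $1$. The first assertion is then Lemma~\ref{persist} with $A=I$.

If locally $u=e^{\ii\theta}$ and $w=\ii fu$, then \eqref{Q} becomes $\int|df|^2+(n-2)\langle d\theta,df\rangle^2$. Its kernel consists of the constants.

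For the projection $M'\times S^\ell\to S^\ell$, a variation $w$ is a vector field on $S^\ell$ depending on a point of $M'$.
Let $w^\circ$ be the trace-free symmetric part of its covariant derivative along $S^\ell$.
By the Bochner formula on $S^\ell$, the second variation is a positive multiple of
\[
\int|d^{M'}w|^2+2|w^\circ|^2+\Big(\frac n\ell-1\Big)(\dv_{S^\ell}w)^2.
\]
Since $n>\ell$, its kernel consists of the Killing fields of $S^\ell$.
\end{proof}

\end{document}
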